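\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\GP{\mathcal{GP}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\barB{\overline{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Gleason parts in the fibers over the ball of $\ell_p$]
{A short route to the Gleason parts in the fibers over the ball of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carando, Dimant and Rodr\'iguez proved that, for $1<p<\infty$, every interior
fiber of the spectrum of $\A_u(B_{\ell_p})$ contains $2^{\mathfrak c}$ Gleason
parts. We give a short proof, based on H\"older's inequality and uniform
convexity. It also shows that their parts are singletons and consist of strong
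boundary points, which confirms a conjecture of those authors. The same
inequality gives a short proof of their theorem for $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an algebra of bounded holomorphic functions can be divided
into the fibers of Schark \cite{Schark} or into the parts of Gleason
\cite{Gleason}. Aron, Cole and Gamelin \cite{ACG} brought fibers to algebras on
the unit ball of a Banach space, and Aron, Dimant, Lassalle and Maestre
\cite{ADLM} compared the two partitions in that setting. This note is about the
number of parts in a single fiber for $\A_u(B_{\ell_p})$, the algebra of
uniformly continuous holomorphic functions on the open unit ball of $\ell_p$.

For $1<p<\infty$, Dimant, Lassalle and Maestre \cite{DLM} found
$2^{\mathfrak c}$ parts meeting the fiber over $z\in B_{\ell_p}$ when $z=0$ or
$p$ is an integer. Carando, Dimant and Rodr\'iguez \cite[Thm.~3.2]{CDR} removed
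both restrictions and showed that the parts can be taken inside the fiber. They
also proved that every interior fiber for $\ell_1$ meets $2^{\mathfrak c}$
parts \cite[Thm.~4.1]{CDR}. Their proofs, the only ones we know, use a formula
for the norm of a product of polynomials in disjoint variables, with degrees
chosen by Dirichlet's approximation theorem. They count the parts by building
interpolating sequences, and for $p>1$ a separate argument in three cases
confines each part to the fiber.

We prove both theorems without these tools. From \cite{CDR} we keep the points
at which functions are evaluated, and the idea of combining a linear functional
$\lambda$ with a polynomial in the remaining variables. The change is to
\emph{divide by a power of $1-\lambda$} instead of multiplying by a power of
$\lambda$, as suggested by the M\"obius automorphisms of the Euclidean ball
\cite[Sect.~2.2]{Rudin}. The norm estimate is then H\"older's inequality, and
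one fixed degree serves for every $z$. For $p>1$ we show directly that the
parts are singletons, so nothing further is needed to separate them or to keep
them in the fiber.

Section 2 fixes the notation and contains two elementary lemmas. Section 3
proves the theorem for $1<p<\infty$ and then deduces that every interior fiber
contains $2^{\mathfrak c}$ strong boundary points. Section 4 treats $p=1$. No
result of \cite{CDR} or \cite{DLM} is assumed.

\section{Preliminaries and general results}

Let $X$ be a complex Banach space, with open and closed unit balls $B_X$ and
$\barB_X$. We write $\A=\A_u(B_X)$, with the supremum norm, and $\M$ for its
spectrum, which is $w^*$-compact. The algebra $\A$ contains the continuous
polynomials, and its elements extend to uniformly continuous functions on
$\barB_X$. Thus each $x\in\barB_X$ defines an evaluation $\delta_x\in\M$. If
$X$ is separable then $\A$ has cardinality $\mathfrak c$, so $\M$ has at most
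$2^{\mathfrak c}$ elements.

For a sequence $x=(x(n))_n$ and $E\subset\N$, we denote by $1_Ex$ the sequence
equal to $x$ on $E$ and to $0$ off $E$. We put $\pi_m(x)=1_{\{1,\dots,m\}}x$
and $\pi_0(x)=0$. The dual of $\ell_p$ is identified with $\ell_{p'}$, where
$1/p+1/p'=1$.

In a compact Hausdorff space, the accumulation points of a sequence are its
limits along free ultrafilters on $\N$. There are $2^{\mathfrak c}$ such
ultrafilters \cite{Pospisil}.

\subsection*{\textsc{Fibers and Gleason parts}}
The \emph{fiber} over $z\in\barB_{X''}$ and the \emph{Gleason part} of
$\varphi\in\M$ are
\[
\M_z=\{\psi\in\M:\psi|_{X'}=z\},\qquad
\GP(\varphi)=\{\psi\in\M:\|\varphi-\psi\|<2\}.
\]
The Gleason parts form a partition of $\M$; see \cite{Stout}.

\subsection*{\textsc{General results}}
The first lemma is a standard test for separating parts (compare
\cite[Lem.~2.1]{DLM}).

\begin{lem}\label{lem:test}
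Let $\varphi,\psi\in\M$. If there are $f_j\in\A$ with $\|f_j\|\le1$,
$|\varphi(f_j)|\to1$ and $\psi(f_j)\to0$, then $\GP(\varphi)\ne\GP(\psi)$.
\end{lem}

\begin{proof}
Multiplying by unimodular constants, we may assume $\varphi(f_j)\to1$. For
$0<a<1$, the functions $g_j=(f_j-a)(1-af_j)^{-1}\in\A$ have norm at most $1$,
and $\varphi(g_j)\to1$, $\psi(g_j)\to-a$. Hence $\|\varphi-\psi\|\ge1+a$ for
all such $a$.
\end{proof}

The second lemma says that $x\mapsto c\,1_Ex/(1-\lambda(x))$ maps the closed
unit ball of $\ell_p$ into itself.

\begin{lem}\label{lem:holder}
Let $1\le p<\infty$ and $E\subset\N$, and let $\lambda\in\ell_{p'}$ vanish on
$E$, with $\|\lambda\|<1$. Let $c>0$ be such that the pair $(\|\lambda\|,c)$
has $p'$-norm at most $1$. Then $1-\lambda$ is invertible in
$\A_u(B_{\ell_p})$ and
\[
c\,\|1_Ex\|\le|1-\lambda(x)|\qquad\text{for all }x\in\barB_{\ell_p}.
\]
\end{lem}

\begin{proof}
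Invertibility follows from $\|\lambda\|<1$. By H\"older's inequality in
$\mathbb R^2$,
\[
|\lambda(x)|+c\,\|1_Ex\|
\le\|\lambda\|\,\|1_{\N\setminus E}\,x\|+c\,\|1_Ex\|\le\|x\|\le1.\qedhere
\]
\end{proof}

\section{The case $1<p<\infty$}

The following theorem contains \cite[Thm.~3.2]{CDR}. That the parts are
singletons was obtained in \cite[Prop.~3.12]{CDR} under the hypothesis that the
evaluations are dense in $\M$.

\begin{thm}\label{thm:p}
Let $1<p<\infty$, $z\in B_{\ell_p}$ and $s=(1-\|z\|^p)^{1/p}$. Put
\[
v_n=\pi_{n-1}(z)+se_n\qquad(n\in\N),
\]
and let $K$ be the set of $w^*$-accumulation points of $(\delta_{v_n})_n$. Then
$K\subset\M_z$, the cardinality of $K$ is $2^{\mathfrak c}$, and
$\GP(\varphi)=\{\varphi\}$ for every $\varphi\in K$. In particular, the
elements of $K$ lie in $2^{\mathfrak c}$ different Gleason parts, all contained
in $\M_z$.
\end{thm}

Note that $\|v_n\|\le1$, $\|v_n\|\to1$ and $v_n\to z$ weakly. The elements of
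$K$ are the homomorphisms
\[
\varphi_\U(f)=\lim_{n,\U}f(v_n),\qquad \U\text{ a free ultrafilter on }\N,
\]
and the weak convergence gives $K\subset\M_z$. We fix an integer $k\ge p$, so
that $\sum_n|x(n)|^k\le\|x\|^k$ for $x\in\ell_p$.

The proof has two steps. Lemma \ref{lem:peak} builds functions that almost
peak at $\varphi_\U$, and Proposition \ref{prop:local} takes high powers of
them. For the first step, recall that a unit vector $v$ of a uniformly convex
space is a peak point for $x\mapsto v'\big(\frac{x+v}2\big)$, where $v'$ norms
$v$ (compare \cite[Prop.~4.1]{Farmer}). We add up such functions with
holomorphic weights whose moduli have sum at most $1$, in the manner of
P.~Beurling's interpolation functions \cite[Ch.~VII]{Garnett}.

\begin{lem}\label{lem:peak}
Let $\U$ be a free ultrafilter and $E\in\U$. There are $f_m\in\A$ such that
$|\varphi_\U(f_m)|\to1$ and
\begin{equation}\label{eq:peak}
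|f_m(x)|\le\sup_{n\in E}\Big\|\frac{x+v_n}{2}\Big\|\le1
\qquad\text{for all }x\in\barB_{\ell_p},\ m\in\N.
\end{equation}
\end{lem}

\begin{proof}
Choose norm-one functionals $v_n'$ with $v_n'(v_n)=\|v_n\|$. Choose also
$\lambda_m\in\ell_{p'}$ supported in $\{1,\dots,m\}$ with
\[
\|\lambda_m\|=\|\pi_m(z)\|^{p-1}\qquad\text{and}\qquad
\lambda_m(z)=\|\pi_m(z)\|^p;
\]
this is a multiple of a norming functional of $\pi_m(z)$. Put
$E_m=\{n\in E:n>m\}$ and
\[
P_m(x)=\sum_{n\in E_m}x(n)^k\,v_n'\Big(\frac{x+v_n}{2}\Big),\qquad
f_m=\Big(\frac{s^{p-1}}{1-\lambda_m}\Big)^kP_m.
\]
Since $k\ge p$, the series is a continuous polynomial (a sum of two homogeneous
ones, of degrees $k$ and $k+1$), and
\[
|P_m(x)|\le\|1_{E_m}x\|^k\,\sup_{n\in E}\Big\|\frac{x+v_n}{2}\Big\|.
\]
We have $\|\lambda_m\|^{p'}+(s^{p-1})^{p'}=\|\pi_m(z)\|^p+s^p\le1$. So Lemma
\ref{lem:holder}, applied to $E_m$ with $c=s^{p-1}$, shows that $f_m\in\A$ and
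that \eqref{eq:peak} holds.

Let $j\in E_m$. Since $v_j(j)=s$ and $|v_j(n)|\le|z(n)|$ for $n\ne j$,
\[
|P_m(v_j)|\ge s^k\|v_j\|-\sum_{n>m}|z(n)|^k.
\]
As $E_m\in\U$, we may take the limit in $j$ along $\U$. Using
$\varphi_\U(\lambda_m)=\lambda_m(z)$ and $1-\|z\|^p=s^p$, we obtain
\[
1\ge|\varphi_\U(f_m)|\ge
\Big(\frac{s^{p-1}}{1-\|\pi_m(z)\|^p}\Big)^k
\Big(s^k-\sum_{n>m}|z(n)|^k\Big)
\underset{m\to\infty}{\longrightarrow}1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:local}
Let $\varphi\in K$, $h\in\A$ with $\varphi(h)=0$, and $\varepsilon>0$. There is
$f\in\A$ such that
\[
\|f\|\le1,\qquad|\varphi(f)|>1-\varepsilon,\qquad\|hf\|\le\varepsilon.
\]
\end{prop}

\begin{proof}
Write $\varphi=\varphi_\U$. The set $E=\{n:|h(v_n)|<\varepsilon/2\}$ belongs to
$\U$; let $(f_m)$ be given by Lemma \ref{lem:peak} for this set. By uniform
continuity there is $\eta>0$ such that $|h|\le\varepsilon$ on
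\[
W=\{x\in\barB_{\ell_p}:\|x-v_n\|<\eta\text{ for some }n\in E\}.
\]
By the uniform convexity of $\ell_p$ \cite{Clarkson}, there is $0<\theta<1$
such that $\|\frac{x+y}2\|\le\theta$ whenever $x,y\in\barB_{\ell_p}$ and
$\|x-y\|\ge\eta$. Hence \eqref{eq:peak} gives $|f_m|\le\theta$ on
$\barB_{\ell_p}\setminus W$, for every $m$.

Fix $N\in\N$ with $\theta^N\|h\|\le\varepsilon$. Then $|hf_m^N|\le\varepsilon$
both on $W$ and off $W$, for every $m$. Since $|\varphi(f_m)|^N\to1$ as
$m\to\infty$, we can take $f=f_m^N$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
We have seen that $K\subset\M_z$. For $E\subset\N$, consider the polynomial
$S_E(x)=\sum_{n\in E}x(n)^k$, as in \cite{DLM}. Evaluating at $v_j$ and letting
$j$ run along $\U$ gives
\[
\varphi_\U(S_E)-S_E(z)=
\begin{cases}s^k&\text{if }E\in\U,\\ 0&\text{if }E\notin\U.\end{cases}
\]
So $\varphi_\U$ determines $\U$, and $K$ has cardinality $2^{\mathfrak c}$.

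Now let $\varphi\in K$ and let $\psi\ne\varphi$ be any element of $\M$. Take
$h\in\A$ with $\varphi(h)=0$ and $\psi(h)=1$. Proposition \ref{prop:local}
provides $g_j\in\A$ with $\|g_j\|\le1$, $|\varphi(g_j)|\to1$ and
$\|hg_j\|\to0$. Then $\psi(g_j)=\psi(hg_j)\to0$, and $\psi\notin\GP(\varphi)$
by Lemma \ref{lem:test}.
\end{proof}

\subsection{\textsc{Strong boundary points}}

We call $\varphi\in\M$ a \emph{strong boundary point} if each open
neighborhood $U$ of $\varphi$ admits $f\in\A$ with $\varphi(f)=\|f\|=1$ and
$|\psi(f)|<1$ for $\psi\in\M\setminus U$. When $z$ has finite support and
$\|z\|^p$ is rational, \cite[Thm.~3.16]{CDR} produces $\mathfrak c$ such points
in $\M_z$. Their existence in every interior fiber is Open problem 1 of
\cite{DLM}, and is conjectured at the end of \cite[Sect.~3]{CDR}.

Proposition \ref{prop:local} settles this through the following criterion of
Bishop and de Leeuw \cite{BdL} (see also \cite[Ch.~2]{Browder}). A point
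$\varphi\in\M$ is a strong boundary point if, for every open neighborhood $U$
of $\varphi$ and every $0<\varepsilon<1$, there is $f\in\A$ with $\|f\|\le1$,
$|\varphi(f)|>1-\varepsilon$ and $|\psi(f)|\le\varepsilon$ for all
$\psi\in\M\setminus U$.

\begin{cor}
Every element of $K$ is a strong boundary point. Thus, for $1<p<\infty$ and
$z\in B_{\ell_p}$, the fiber $\M_z$ contains $2^{\mathfrak c}$ strong boundary
points.
\end{cor}

\begin{proof}
A neighborhood $U$ of $\varphi\in K$ contains a set of the form
$\{\psi:|\psi(h_i)|<1,\ 1\le i\le d\}$, where $\varphi(h_i)=0$. Apply
Proposition \ref{prop:local} to $h_i$ and $\varepsilon/d$ to get $g_i$, and put
$f=g_1\cdots g_d$. Then $\|f\|\le1$ and
$|\varphi(f)|>(1-\varepsilon/d)^d\ge1-\varepsilon$. If $\psi\notin U$, then
$|\psi(h_i)|\ge1$ for some $i$, so
$|\psi(f)|\le|\psi(g_i)|\le|\psi(h_ig_i)|\le\varepsilon$.
\end{proof}

\section{The case $p=1$}

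We turn to the second theorem of Carando, Dimant and Rodr\'iguez
\cite[Thm.~4.1]{CDR}.

\begin{thm}\label{thm:1}
If $z''\in B_{\ell_1''}$, then $\M_{z''}$ meets $2^{\mathfrak c}$ different
Gleason parts of the spectrum of $\A_u(B_{\ell_1})$.
\end{thm}

Put $r=\|z''\|$ and $s=1-r$. As in \cite{CDR}, we perturb a net converging to
$z''$ by the vectors $\frac s2(e_n-e_m)$. We detect the perturbation with a
quadratic form whose norm is given by the triangle inequality. First we discard
the ultrafilters on which $z''$ has mass.

\begin{lem}\label{lem:null}
All but countably many ultrafilters $\U$ on $\N$ have the following property.
For every $\varepsilon>0$ there are $E\in\U$ and $\lambda\in\ell_\infty$
vanishing on $E$ such that $\|\lambda\|<1$, $z''(\lambda)$ is real, and
$z''(\lambda)>r-\varepsilon$.
\end{lem}

\begin{proof}
Let $\nu(E)=\sup\{|z''(1_E\lambda)|:\|\lambda\|\le1\}$. For pairwise disjoint
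sets $E_1,\dots,E_d$ we have $\sum_i\nu(E_i)\le r$, as one sees by adding
suitably rotated test sequences supported in the $E_i$. Finitely many distinct
ultrafilters contain pairwise disjoint sets, one in each. So every finite sum
of the numbers $\inf_{E\in\U}\nu(E)$, over distinct $\U$, is at most $r$, and
only countably many of these numbers are positive.

For any other $\U$, take $E\in\U$ with $\nu(E)<\varepsilon/2$, and take
$\lambda_0$ with $\|\lambda_0\|<1$ and $|z''(\lambda_0)|>r-\varepsilon/2$. A
unimodular multiple of $1_{\N\setminus E}\,\lambda_0$ serves as $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Goldstine's theorem there is a net $(y_\beta)$ in $\ell_1$ with
$\|y_\beta\|\le r$ and $y_\beta\to z''$ in the $w^*$-topology. Put
$u_{n,m}=\frac s2(e_n-e_m)$, so that $\|y_\beta+u_{n,m}\|\le1$. For each free
ultrafilter $\U$, let $\varphi_\U\in\M$ be an accumulation point of the net of
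homomorphisms
\[
f\longmapsto\lim_{n,\U}\,\lim_{m,\U}f(y_\beta+u_{n,m}),
\]
indexed by $\beta$. For $f\in\ell_1'$ the iterated limit equals $f(y_\beta)$,
so $\varphi_\U\in\M_{z''}$. There are $2^{\mathfrak c}$ free ultrafilters with
the property in Lemma \ref{lem:null}. It is therefore enough to prove that
$\GP(\varphi_\U)\ne\GP(\varphi_\V)$ for any two distinct ones $\U$ and $\V$.

Given $\varepsilon>0$, take $E\in\U$ and $\lambda$ as in that lemma. Shrinking
$E$, we may assume $E\notin\V$. Define
\[
T(x,y)=2\sum_{i\in E}x(i)y(i)-\sum_{i\in E}x(i)\sum_{j\in E}y(j),
\qquad Q(x)=T(x,x).
\]
The coefficients of the symmetric form $T$ on $E\times E$ are $\pm1$, so
$|T(x,y)|\le\|1_Ex\|\,\|1_Ey\|$. By Lemma \ref{lem:holder} with $c=1$, the
function
\[
f=\frac{Q}{(1-\lambda)^2}
\]
belongs to $\A$ and has norm at most $1$.

For $\beta$ large enough, $\|1_Ey_\beta\|\le r-|\lambda(y_\beta)|<\varepsilon$,
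and then
\[
|Q(y_\beta+u_{n,m})-Q(u_{n,m})|=|T(y_\beta,\,y_\beta+2u_{n,m})|\le2\varepsilon
\qquad\text{for all }n,m.
\]
Now $Q(u_{n,m})=s^2$ if $n,m$ are distinct elements of $E$, and $Q(u_{n,m})=0$
if $n,m\notin E$. Hence $|\varphi_\U(Q)-s^2|\le2\varepsilon$ and
$|\varphi_\V(Q)|\le2\varepsilon$. Both homomorphisms send $1-\lambda$ to
$1-z''(\lambda)\in[s,s+\varepsilon]$, so
\[
|\varphi_\U(f)|\ge\frac{s^2-2\varepsilon}{(s+\varepsilon)^2}
\qquad\text{and}\qquad
|\varphi_\V(f)|\le\frac{2\varepsilon}{s^2}.
\]
Letting $\varepsilon\to0$, we conclude from Lemma \ref{lem:test} that
$\GP(\varphi_\U)\ne\GP(\varphi_\V)$.
\end{proof}

\end{document}
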